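\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem, mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand \br{\mathbb{R}}
\newcommand \ve{\varepsilon}
\newcommand \rk{\operatorname{rk}}
\newcommand \Span{\operatorname{Span}}
\newcommand \Hom{\operatorname{Hom}}
\newcommand \ad{\operatorname{ad}}
\newcommand \g{\mathfrak g}
\newcommand \h{\mathfrak h}
\newcommand \n{\mathfrak n}
\newcommand \m{\mathfrak m}
\newcommand \q{\mathfrak q}
\newcommand \z{\mathfrak z}
\newcommand \cs{\mathfrak c}
\newcommand \eg{\mathfrak e}
\newcommand \vg{\mathfrak v}
\newcommand \wg{\mathfrak w}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \ip{\<\cdot,\cdot\>}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{GeoL}{Geodesic Lemma \cite{DK}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
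\newtheorem{example}{Example}

\begin{document}

\title[Geodesic orbit nilmanifolds of arbitrary signature]{Pseudo-Riemannian geodesic orbit nilmanifolds of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian geodesic orbit nilmanifold is at most $2$-step nilpotent. In indefinite signature $(n-q,q)$, the structure of geodesic orbit nilmanifolds $(N\rtimes H)/H$ has been studied for $q\le 3$, one value of $q$ at a time. We treat all signatures, normalised by $q\le n/2$. When the metric is nondegenerate on $[\n,\n]$, we show that $\n$ is at most $2$-step nilpotent or has step at most $2\min\{\lceil q/2\rceil,\lfloor n/4\rfloor\}$. This bound is attained in every signature in which it exceeds $2$. We also find all the steps that occur with $[\n,\n]$ abelian; in particular, step $3$ occurs exactly when $q\ge5$. When the metric is degenerate on $[\n,\n]$, we show, again in every signature, that $\n$ is a double extension of the Lie algebra of a geodesic orbit nilmanifold of smaller index.
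\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{s:intro}

A pseudo-Riemannian manifold $(M,ds^2)$ has the \emph{geodesic orbit} ($GO$) property if each of its geodesics is, up to parametrisation, an orbit of a $1$-parameter group of isometries. If these $1$-parameter groups can be found inside a given transitive group $G$ of isometries, one says that $M$ is \emph{$G$-geodesic orbit}, or $G$-$GO$. Symmetric and naturally reductive spaces are the basic examples. The Riemannian theory is the subject of the book \cite{BN}.

This paper concerns $G$-$GO$ \emph{nilmanifolds} $M=G/H$ with $G=N\rtimes H$. Here $N$ is a connected nilpotent Lie group with a left-invariant metric, and $H$ is a group of isometric automorphisms of $N$. In Riemannian signature the full isometry group has this form \cite{W}. In indefinite signature it need not \cite{dBO}, and the form of $G$ is a standing assumption here, as it is in \cite{CWZ,NW,CNWZ,CZZ}.

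We have $\g=\h\oplus\n$. The metric is given by an inner product $\ip$ on $\n$, and $\h$ acts on $\n$ by skew-symmetric derivations; we write $AT=[A,T]$ for $A\in\h$ and $T\in\n$. In this setting the standard criterion for the $GO$ property reads as follows.

\begin{GeoL}
The space $M=G/H$ is $G$-geodesic orbit if and only if for each $T\in\n$ there are $A\in\h$ and $\kappa\in\br$ with
\begin{equation}\label{eq:go}
  \<[T,T']+AT',T\>=\kappa\<T,T'\>\qquad\text{for all }T'\in\n.
\end{equation}
\end{GeoL}
The choice $T'=T$ shows that $\kappa=0$ when $T$ is non-null.

Let $\n^1=\n$, $\n^{j+1}=[\n,\n^j]$ and $\n'=\n^2$. The \emph{step} of $\n$ is the largest $s$ with $\n^s\ne0$. By the \emph{index} of a nondegenerate inner product we mean the largest dimension of a totally isotropic subspace. Changing the sign of the metric if necessary, we always write the signature of $M$ as $(n-q,q)$ with $q\le n/2$, so that $q$ is the index.

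Gordon \cite[Theorem~2.2]{Gor} proved that $s\le2$ when $q=0$. For $q>0$ the known results depend on whether $\n'$ is degenerate. If it is not, then $s\le2$ for $q=1$ by Nikolayevsky and Wolf \cite{NW}, who sharpened \cite{CWZ}, and for $q=2$ by Chen, Nikolayevsky, Wolf and Zhang \cite[Theorem~1]{CNWZ}. The latter paper also has a $4$-step example of signature $(8,4)$. Recently Chen, Zhang and Zhu \cite{CZZ} proved that $s\in\{1,2,4\}$ for $q=3$, and that in this index $4$-step examples begin in dimension $8$. They also showed that $s\le2$ whenever $(\n')^\perp$ is definite or Lorentz. If $\n'$ is degenerate, then $\n$ is a double extension for $q=1$ \cite[Theorem~3]{NW}, for $q=2$ \cite[Theorem~2]{CNWZ} and for $q=3$ \cite{CZZ}.

We remove the restriction on $q$ from both lines of results. In Section~\ref{s:nondeg} we find the largest possible step in every signature.

\begin{theorem}\label{th:nondeg}
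Let $(M=G/H,ds^2)$ be a $G$-geodesic orbit nilmanifold of signature $(n-q,q)$, $q\le n/2$, where $G=N\rtimes H$ and $N$ is nilpotent of step $s\ge3$. Suppose that $\ip|_{\n'}$ is nondegenerate.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:bound} The step satisfies
\begin{equation}\label{eq:bound}
  s\le 2\min\big\{\lceil q/2\rceil,\ \lfloor n/4\rfloor\big\}.
\end{equation}
\item\label{it:odd} If $s$ is odd, then $q\ge s+1$. If in addition $\n'$ is abelian \emph{(}which is automatic for $s=3$\emph{)}, then $q\ge 2s-1$.
\end{enumerate}
Conversely, fix a signature $(n-q,q)$ with $q\le n/2$. Every even $s\ge4$ satisfying \eqref{eq:bound}, and every odd $s\ge3$ satisfying $q\ge2s-1$, is the step of such a nilmanifold of that signature, with $\n'$ abelian.
\end{theorem}

\begin{remark}\label{rem:low}
For $q\le2$, and for $n\le7$, inequality~\eqref{eq:bound} cannot hold with $s\ge3$, so $N$ is at most $2$-step nilpotent. In particular we obtain a short proof of \cite[Theorem~1]{CNWZ}. For $q=3$ and for $q=4$, the only possible step greater than $2$ is $4$. For $q=5$ the possible steps greater than $2$ are $3$, $4$ and (when $n\ge12$) $6$. Step $3$ occurs if and only if $q\ge5$.
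\hfill$\diamondsuit$
\end{remark}

\begin{remark}\label{rem:open}
Theorem~\ref{th:nondeg} gives the maximal step, all the even steps, and all the steps that occur with $\n'$ abelian. It does not give the least index in which a prescribed odd step $s\ge5$ occurs when $\n'$ is allowed to be non-abelian, and we leave that number undetermined. It is not $2s-1$ in general: by Example~\ref{ex:nonab}, every odd $s\ge7$ occurs in an index at most $\frac43(s+4)$, and $s=7$ occurs in index $12$.
\hfill$\diamondsuit$
\end{remark}

When $\n'$ is degenerate the step is unbounded already in Lorentz signature \cite[Section~5]{NW}, and one looks instead for a reduction of the index. Section~\ref{s:double}, where we recall the definition of a double extension, shows that such a reduction always exists.

\begin{theorem}\label{th:deg}
Let $(M=G/H,ds^2)$ be a $G$-geodesic orbit nilmanifold of arbitrary signature $(n-q,q)$, where $G=N\rtimes H$ and $N$ is nilpotent. Suppose that $\ip|_{\n'}$ is degenerate. Then there is an $\h$-invariant subspace $\eg\subset\n'\cap(\n')^\perp$ of dimension $d\ge1$ such that
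\[
  [\eg,\eg^\perp]=0\qquad\text{and}\qquad[\n,[\n,\eg]]=0.
\]
Consequently $(\n,\ip)$ is a $2d$-dimensional double extension of $\eg^\perp/\eg$, and the latter is the metric Lie algebra of a geodesic orbit nilmanifold of the same kind, of signature $(n-q-d,q-d)$.
\end{theorem}

\begin{remark}
By induction, every nilmanifold in our class is obtained by at most $q$ double extensions from one whose derived algebra is nondegenerate (possibly from a point), and Theorem~\ref{th:nondeg} applies to that one. The subspace $\eg$ need not be central in $\n$; see the last section of \cite{CZZ}.
\hfill$\diamondsuit$
\end{remark}

Both proofs rest on Lemma~\ref{l:ideal} below, which says that $\n$ acts trivially on the semisimple $\h$-subquotients of suitable ideals. Together with the semisimplicity of tensor products, it replaces the case by case study of matrix normal forms in the earlier papers.

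\section{Proof of Theorem 1: A nondegenerate derived algebra forces a bound on the step}
\label{s:nondeg}

Throughout, $M$ is a $G$-$GO$ nilmanifold as above, $\vg=(\n')^\perp$, and $\z$ is the centre of $\n$. The words \emph{invariant}, \emph{irreducible} and \emph{semisimple} (that is, completely reducible) refer to the action of $\h$. The ideals $\n^j$ are invariant, and so are sums, intersections, brackets and orthogonal complements of invariant subspaces. We use two standard facts.
\begin{itemize}
\item A subspace $P$ with $P+\n'=\n$ generates the nilpotent algebra $\n$.
\item (Chevalley; see \cite[Ch.~I, \S6, no.~5]{Bou}.) The tensor product of two finite-dimensional semisimple modules over a real Lie algebra is semisimple. Subquotients, duals and direct sums of semisimple modules are of course semisimple as well.
\end{itemize}

The first two lemmas make no assumption on $\ip|_{\n'}$ and will be used again in Section~\ref{s:double}. The first is a familiar consequence of the Geodesic Lemma, special cases of which appear throughout \cite{NW,CNWZ}.

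\begin{lemma}\label{l:skew}
If $W\subset\n$ is invariant, then
\[
  \<[X,T],T'\>=-\<[X,T'],T\>\qquad\text{for all }X\in W\text{ and }T,T'\in W^\perp.
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:go} to $T\in W^\perp$, with $X$ in place of $T'$. Both $X$ and $AX$ are orthogonal to $T$, so $\<[T,X],T\>=0$. Now polarise in $T$.
\end{proof}

\begin{lemma}\label{l:ideal}
Let $I$ be an invariant ideal of $\n$ with $I\cap\vg=0$.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:gen} We have $I^\perp+\n'=\n$, and $\ad(T)|_I$ is skew-symmetric for every $T\in\n$.
\item\label{it:ideal} Every invariant subspace of $I$ is an ideal of $\n$.
\item\label{it:ss} If $W_2\subset W_1\subset I$ are invariant and $W_1/W_2$ is semisimple, then $[\n,W_1]\subset W_2$. In particular, a semisimple invariant subspace of $I$ lies in $\z$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:gen} We have $I^\perp+\n'=(I\cap\vg)^\perp=\n$, so $I^\perp$ generates $\n$. The elements $T$ for which $\ad(T)|_I$ is skew-symmetric form a subalgebra. By Lemma~\ref{l:skew} with $W=I^\perp$, this subalgebra contains $I^\perp$.

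\eqref{it:ideal} Let $W\subset I$ be invariant, and take $X\in W$, $Y\in I^\perp\subset W^\perp$ and $T\in W^\perp$. Since $[X,T]\in I$, Lemma~\ref{l:skew} gives $\<[X,Y],T\>=-\<[X,T],Y\>=0$. Hence $[X,Y]\in W$. So the normaliser of $W$ contains $I^\perp$, and therefore equals $\n$.

\eqref{it:ss} It suffices to treat an irreducible quotient $W_1/W_2$. By \eqref{it:ideal}, $\n$ acts on this quotient. The action is by nilpotent operators, so $\n\cdot(W_1/W_2)$ is a proper subspace by Engel's Theorem. This subspace is invariant, and hence zero.
\end{proof}

For the rest of the section $\ip|_{\n'}$ is nondegenerate and $s\ge3$. Thus $\n=\n'\oplus\vg$, and Lemma~\ref{l:ideal} applies with $I=\n'$. In particular the operators $\phi(T)=\ad(T)|_{\n'}$, $T\in\n$, are skew-symmetric, as observed in \cite{CWZ,NW}. Let $p$ be the index of $\n'$ and $r$ the index of $\vg$. Then
\begin{equation}\label{eq:pr}
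  p+r\le q.
\end{equation}
For a subspace of $\vg$, the symbol $\perp$ will denote in this section its orthogonal complement \emph{in $\vg$}.

\begin{lemma}\label{l:vv}
We have $[\vg,\vg]=\n'$, and $[L,L^\perp]=0$ for every invariant $L\subset\vg$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:ideal}\eqref{it:ideal}, $[\vg,\vg]$ is an ideal. So $\vg\oplus[\vg,\vg]$ is a subalgebra, and it equals $\n$ because $\vg$ generates $\n$. This gives the first claim. The second is as in \cite[Lemma~3(a)]{CNWZ}: for $Y\in L$, $Y'\in L^\perp$ and $X\in\n'$, Lemma~\ref{l:skew} gives $\<[Y,Y'],X\>=-\<[Y,X],Y'\>=0$.
\end{proof}

We estimate $\n'$ and $\vg$ separately. The inequalities of Theorem~\ref{th:nondeg} will follow from Propositions~\ref{p:der}, \ref{p:v} and~\ref{p:odd}, and the converse from Example~\ref{ex:sharp}.

\subsection{The derived algebra}
\label{ss:der}

\begin{proposition}\label{p:der}
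We have $\dim\n'\ge s-1$ and $p\ge s/2-1$. If $s$ is odd, then $p\ge(s+1)/2$.
\end{proposition}
\begin{proof}
The lower central series decreases strictly, so $\dim\n^j\ge s-j+1$ for $j\le s+1$. This gives the first inequality.

Let $i,j\ge2$. As each $\phi(T)$ is skew-symmetric, $\n^{i+1}\perp\n^j$ is equivalent to $\n^i\perp\n^{j+1}$. Hence $\n^i\perp\n^j$ is equivalent to $\n'\perp\n^{i+j-2}$, that is,
\begin{equation}\label{eq:orth}
  \n^i\perp\n^j\quad\Longleftrightarrow\quad i+j\ge s+3.
\end{equation}
Put $k=\lfloor s/2\rfloor$. By \eqref{eq:orth} the ideal $\n^{k+2}$ is totally isotropic. If $s=2k$, its dimension is at least $k-1$, as required.

Let $s=2k+1$. By \eqref{eq:orth}, $\n^{k+1}$ is orthogonal to $\n^{k+3}$ but not to $\n^{k+2}$. So for some $T\in\n$ the skew-symmetric form $\<[T,X],X'\>$ on $\n^{k+1}$ is nonzero, and hence has rank at least $2$. Its kernel contains the kernel of the map $\n^{k+1}\to\n^{k+2}/\n^{k+3}$ induced by $\ad(T)$. Therefore $\dim\n^{k+2}\ge2+\dim\n^{k+3}\ge k+1$.
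\end{proof}

\subsection{The orthogonal complement}
\label{ss:v}

The aim of this subsection is the following estimate.

\begin{proposition}\label{p:v}
We have $\dim\vg\ge s+1$ and $r\ge s/2$.
\end{proposition}

The proof needs two lemmas. For $Y\in\vg$, define $\psi_Y:\vg\to\n'$ by $\psi_YY'=[Y,Y']$.

\begin{lemma}\label{l:engel}
Suppose that $\rk\big(\phi(Y)^{s-2}\psi_Y\big)\ge\mu\ge1$ for some $Y\in\vg$. Then $r\ge\mu\lfloor(s-1)/2\rfloor+1$.
\end{lemma}
\begin{proof}
The rank condition holds on a nonempty Zariski open, and so dense, subset of $\vg$. Fix any non-null $Y$ in this subset. Write $D=\phi(Y)$ and $\psi=\psi_Y$, and let $\psi^*:\n'\to\vg$ be the adjoint of $\psi$.

We first recall from \cite[Lemma~2]{CZZ} that for each $X\in\n'$ there is $A\in\h$ with
\begin{equation}\label{eq:stab}
  AY=0,\qquad AX=DX.
\end{equation}
Indeed, let $t\ne0$ be such that $T=X+tY$ is non-null. For $X'\in\n'$ and $Y'\in\vg$, the skew-symmetry of $\phi(\n)$ gives $\<[T,X'+Y'],T\>=t\<\psi^*X,Y'\>-t\<DX,X'\>$. So \eqref{eq:go} provides $A_t\in\h$ with $A_tY=\psi^*X$ and $A_tX=-tDX$. For two such values $t_1\ne t_2$, take $A=(A_{t_1}-A_{t_2})/(t_2-t_1)$.

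A derivation $A$ with $AY=0$ commutes with $\psi$. Being skew-symmetric, it commutes with $\psi^*$ too. This has two consequences. First, if $X=\psi Y'$, then $DX=AX=\psi AY'$; hence $D$ preserves $\psi\vg$. Second, for every $X\in\n'$,
\[
  \<\psi^*DX,\psi^*X\>=\<A\psi^*X,\psi^*X\>=0;
\]
hence $D$ is skew-symmetric relative to the form $\<\psi^*\cdot,\psi^*\cdot\>$ on $\n'$.

Put $h=\lfloor s/2\rfloor$. As $D^{s-1}=0$, we have $D^{2h}=0$. So the subspace $E=\psi^*D^h\n'$ is totally isotropic. It is orthogonal to $Y$ because $\psi Y=0$. By assumption, the restriction of $D$ to $\psi\vg$ has at least $\mu$ Jordan blocks of size $s-1$. Therefore
\[
  \dim E=\rk(\psi^*D^h)=\rk(D^h\psi)\ge\mu(s-1-h)=\mu\lfloor(s-1)/2\rfloor=:\nu.
\]
Since $\nu\ge1$, the space $\vg$ is indefinite. We can thus run the argument once with $\<Y,Y\>>0$ and once with $\<Y,Y\><0$. Each time the nondegenerate space $Y^\perp$ has index at least $\nu$. It follows that $\vg$ has at least $\nu+1$ positive and at least $\nu+1$ negative squares.
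\end{proof}

Call a strictly decreasing sequence of invariant subspaces
\[
  \vg=V_1\supset V_2\supset\dots\supset V_\ell\supset V_{\ell+1}=0
\]
an \emph{admissible chain of length $\ell$} if all the quotients $V_i/V_{i+1}$ are semisimple and $V_i^\perp=V_{\ell+2-i}$. We set $V_i=0$ for $i>\ell+1$. The numbers $d_i=\dim V_i/V_{i+1}$ satisfy $d_i=d_{\ell+1-i}$, and the subspace $V_{\ell+1-\lfloor\ell/2\rfloor}$ is totally isotropic. Hence
\begin{equation}\label{eq:di}
  \dim\vg=d_1+\dots+d_\ell,\qquad r\ge d_1+\dots+d_{\lfloor\ell/2\rfloor}.
\end{equation}
To such a chain we attach the invariant subspaces
\[
  W_m=\sum\nolimits_{i+j\ge m}[V_i,V_j]\subset\n',\qquad m\ge2.
\]

\begin{lemma}\label{l:chain}
For any admissible chain, the quotients $W_m/W_{m+1}$ are semisimple, and
\[
  W_2=\n',\qquad[\n,W_m]\subset W_{m+1},\qquad W_{\ell+2}=0.
\]
Hence $s\le\ell+1$. If $d_1=1$, then $W_3=\n'$ and $s\le\ell$.
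\end{lemma}
\begin{proof}
The bracket induces a surjective homomorphism of $\h$-modules
\[
  \bigoplus\nolimits_{i+j=m}(V_i/V_{i+1})\otimes(V_j/V_{j+1})\longrightarrow W_m/W_{m+1}.
\]
So $W_m/W_{m+1}$ is semisimple, and $[\n,W_m]\subset W_{m+1}$ by Lemma~\ref{l:ideal}\eqref{it:ss}. The equalities $W_2=\n'$ and $W_{\ell+2}=0$ follow from Lemma~\ref{l:vv}, since $V_j\subset V_i^\perp$ when $i+j\ge\ell+2$. Thus $\n^m\subset W_m$ for $m\ge2$, and $\n^{\ell+2}=0$.

If $d_1=1$, then $[V_1,V_1]=[V_1,V_2]\subset W_3$. In this case $\n^m\subset W_{m+1}$ for $m\ge2$, and $\n^{\ell+1}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:v}]
Let $S$ be the sum of all the irreducible invariant subspaces of $\vg$, and let $F_1=S\cap S^\perp$. If $F_1=0$, then $S^\perp$ contains no irreducible invariant subspace, so $\vg=S$. Then $\vg\supset0$ is an admissible chain and $s\le2$, contrary to our assumption. So $F_1\ne0$.

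Choose a chain $F_1\subset\dots\subset F_k$ of invariant, totally isotropic subspaces of $\vg$ which has irreducible quotients $F_{i+1}/F_i$ and cannot be prolonged. Then $F_k^\perp/F_k$ has no nonzero invariant totally isotropic subspace. Each of its invariant subspaces is therefore nondegenerate and has an invariant complement, so that $F_k^\perp/F_k$ is semisimple. Consequently
\[
  \vg\supset F_1^\perp\supset\dots\supset F_k^\perp\supset F_k\supset\dots\supset F_1\supset0,
\]
with $F_k$ listed only once if $F_k^\perp=F_k$, is an admissible chain. It has $\ell\ge2$ and $V_2=F_1^\perp=S+S^\perp$.

If $d_1\ge2$, then also $d_\ell\ge2$. By \eqref{eq:di} and Lemma~\ref{l:chain},
\[
  \dim\vg\ge\ell+2\ge s+1,\qquad r\ge\lfloor\ell/2\rfloor+1\ge(\ell+1)/2\ge s/2.
\]
If $s\le\ell-1$, then $\dim\vg\ge\ell\ge s+1$ and $r\ge\lfloor\ell/2\rfloor\ge s/2$. By Lemma~\ref{l:chain}, the only remaining case is
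\[
  d_1=1,\qquad s=\ell.
\]

We claim that
\begin{equation}\label{eq:V2}
  [V_2,W_m]\subset W_{m+2}\qquad\text{for all }m\ge2.
\end{equation}
The bracket defines a homomorphism of $\h$-modules
\[
  \vg\longrightarrow\Hom(W_m/W_{m+1},\,W_{m+1}/W_{m+2})
\]
with semisimple target. If $K$ is its kernel, then $K^\perp\cong(\vg/K)^*$ is semisimple. So $K^\perp\subset S$, that is, $S^\perp\subset K$. This means that $[S^\perp,W_m]\subset W_{m+2}$. Next, write $S=F_1\oplus C$ with $C$ invariant. As $F_1$ is the radical of $S$, the subspace $C$ is nondegenerate, and $[C,\vg]=[C,C]$ by Lemma~\ref{l:vv}. The module $[C,C]$ is a quotient of $C\otimes C$, so it is semisimple and lies in $\z$ by Lemma~\ref{l:ideal}\eqref{it:ss}. The Jacobi identity now gives $[C,\n']=[C,[\vg,\vg]]=0$. Since $V_2=C+S^\perp$, this proves \eqref{eq:V2}.

Write $\vg=\br Y\oplus V_2$. Then $\n'=W_3=[Y,V_2]+W_4$. The ideal $\n^s$ is spanned by the vectors $\phi(Y_1)\cdots\phi(Y_{s-2})X$ with $Y_i\in\vg$ and $X\in\n'$. If $X\in W_4$, or if one of the $Y_i$ lies in $V_2$, such a vector belongs to $W_{s+2}=0$, by Lemma~\ref{l:chain} and \eqref{eq:V2}. Hence $\n^s=\phi(Y)^{s-2}[Y,V_2]$, and so $\phi(Y)^{s-2}\psi_Y\ne0$. Lemma~\ref{l:engel} with $\mu=1$ gives $r\ge\lfloor(s+1)/2\rfloor\ge s/2$.

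Finally, suppose that $\dim\vg\le s$. Then $\dim\vg=s=\ell=2r$, all the $d_i$ equal $1$, and $r\ge2$. The quotient $V_r/V_{r+2}$ is a hyperbolic plane. Its two null lines are preserved by every skew-symmetric operator, so it is semisimple. Deleting $V_{r+1}$ therefore leaves an admissible chain of length $\ell-1$, still with $d_1=1$. Lemma~\ref{l:chain} then gives $s\le\ell-1$, a contradiction.
\end{proof}

\subsection{Odd step, abelian derived algebra}
\label{ss:odd}

\begin{proposition}\label{p:odd}
If $s$ is odd and $\n'$ is abelian, then $p\ge s-1$ and $r\ge s$.
\end{proposition}
\begin{proof}
Put $m=s-2$, an odd number. Since $\phi(\n')=0$, the operators $\phi(T)$ commute, and $\phi(\n)=\phi(\vg)$. For $Y\in\vg$ we write $D=\phi(Y)$; the operator $D^m$ is skew-symmetric. We claim that for some $Y$ the skew-symmetric form $\<D^m[Y,b],[Y,c]\>$, $b,c\in\vg$, is nonzero.

Assume that it vanishes for all $Y$. For $a,b,c\in\vg$ put $R(a,b;c)=\<D^m[a,b],[Y,c]\>$. Differentiating the assumed identity with respect to $Y$ in the direction $a$, we get
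\[
  m\<D^{m-1}\phi(a)[Y,b],[Y,c]\>+R(a,b;c)+R(c,a;b)=0.
\]
We subtract the same equation with $a$ and $b$ interchanged, and use the Jacobi identity in the form
\begin{equation}\label{eq:jac}
  \phi(a)[Y,b]-\phi(b)[Y,a]=D[a,b].
\end{equation}
The result is
\[
  (m+1)R(a,b;c)+\Sigma=0,\quad\text{where }\Sigma=R(a,b;c)+R(b,c;a)+R(c,a;b).
\]
Summing cyclically gives $(m+4)\Sigma=0$, and hence $R=0$. As $[\vg,\vg]=\n'$ is nondegenerate, it follows that $D^m[Y,b]=0$ for all $Y,b\in\vg$. Differentiate this identity in the direction $a$, skew-symmetrise in $a,b$ and use \eqref{eq:jac} again. We obtain $(m+2)D^m[a,b]=0$. Thus $\phi(Y)^m=0$ for all $Y\in\vg$. Because the operators $\phi(Y)$ commute, polarisation shows that any product of $m$ of them is zero. Then $\n^s=0$, a contradiction which proves the claim.

For $Y$ as in the claim we have $\rk(D^{s-2}\psi_Y)\ge2$, so $r\ge s$ by Lemma~\ref{l:engel}. Moreover, $D^{s-1}=0$ and $D$ has at least two Jordan blocks of size $s-1$. Hence $D^{(s-1)/2}\n'$ is totally isotropic and has dimension at least $s-1$.
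\end{proof}

\begin{proof}[Proof of assertions \eqref{it:bound} and \eqref{it:odd} of Theorem~\ref{th:nondeg}]
We combine the three propositions with \eqref{eq:pr}.

If $s=2k$, then $q\ge(k-1)+k$ and $n\ge(s-1)+(s+1)=4k$. This is \eqref{eq:bound}.

If $s=2k+1$, then $p\ge k+1$ and $r\ge k+1$. So $q\ge s+1$ and $n\ge2q\ge4(k+1)$, and \eqref{eq:bound} holds even with $s+1$ in place of $s$. If in addition $\n'$ is abelian, then $q\ge(s-1)+s$. For $s=3$ this additional assumption holds because $[\n',\n']\subset\n^4=0$.
\end{proof}

\subsection{Examples}
\label{ss:ex}

In both examples we construct a metric nilpotent Lie algebra $\n$ and, for every $T\in\n$, a skew-symmetric derivation $A$ such that
\begin{equation}\label{eq:go0}
  \<AT,T'\>=\<[T,T'],T\>\qquad\text{for all }T'\in\n.
\end{equation}
This is \eqref{eq:go} with $\kappa=0$. So the simply connected group $N$ is $G$-$GO$, with $H$ the identity component of its group of isometric automorphisms. Taking the orthogonal direct sum with an abelian algebra of any signature preserves \eqref{eq:go0}, and changes neither the step nor the derived algebra.

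The first example proves the converse part of Theorem~\ref{th:nondeg}. It generalises the $8$-dimensional algebra of \cite[Section~3]{CZZ}, which is the case $s=4$, $\ve=1$ below.

\begin{example}\label{ex:sharp}
Let $U$ be a pseudo-Euclidean space with a skew-symmetric operator $D$ such that $D^{s-1}=0\ne D^{s-2}$. Let $\ve=\pm1$, and let $\bar U$ be a second copy of $U$ with the inner product $\<\bar u,\bar u'\>=\ve\<u,u'\>$. Form the orthogonal sum
\[
  \n=\Span(f,e)\oplus U\oplus\bar U,\qquad\<f,f\>=\<e,e\>=0,\quad\<f,e\>=1.
\]
We make $\br e\oplus U\oplus\bar U$ an abelian ideal and put
\[
  [f,e]=0,\qquad[f,u]=\bar u,\qquad[f,\bar u]=\overline{Du}\qquad(u\in U).
\]
Then $\n$ is $s$-step nilpotent, and $\n'=\bar U$ is abelian and nondegenerate.

For $\alpha\in\br$ and $w\in U$, define an operator $A$ by
\[
  Af=w,\qquad Ae=0,\qquad Au=\alpha Du-\<w,u\>e,\qquad A\bar u=\alpha\overline{Du}.
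\]
It is skew-symmetric. It maps $\n$ into the abelian ideal and commutes with $\ad(f)$ on that ideal, so it is a derivation. For $T=af+be+u+\bar x$ and $T'=a'f+b'e+u'+\bar x'$ we have
\[
  \<[T,T'],T\>=\ve\big(a\<x,u'\>-a\<Dx,x'\>-a'\<u,x\>\big).
\]
Take $\alpha=-a$ and $w=\ve x+Du$. Then $AT=\ve ax-\ve\<u,x\>e-a\overline{Dx}$, and \eqref{eq:go0} holds.

For $s=2k\ge4$, let $U$ have a basis $u_1,\dots,u_{2k-1}$ with
\[
  \<u_i,u_j\>=(-1)^{i-k}\delta_{i+j,2k},\qquad Du_i=u_{i+1}\quad(u_{2k}=0).
\]
Then $D$ is skew-symmetric and $U$ has signature $(k,k-1)$. So $\n$ has signature $(2k+1,2k-1)$ for $\ve=1$, and $(2k,2k)$ for $\ve=-1$. Suppose that $(n-q,q)$, $q\le n/2$, satisfies \eqref{eq:bound}. Then either $q=2k-1$ and $n-q\ge2k+1$, or $n-q\ge q\ge2k$. In both cases we reach the signature $(n-q,q)$ by adding an abelian summand.

For odd $s\ge3$, let $U=E\oplus E^*$ with the natural pairing, where $\dim E=s-1$. Let $D=D_0\oplus(-D_0^*)$, where $D_0$ is a single nilpotent Jordan block on $E$. Then $\n$ has signature $(2s-1,2s-1)$, and by adding an abelian summand we reach every signature with $n-q\ge q\ge2s-1$. This completes the proof of Theorem~\ref{th:nondeg}.
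\hfill$\diamondsuit$
\end{example}

The second example shows that the inequality $q\ge2s-1$ can fail when $\n'$ is not abelian. Like the construction of Ovando \cite{Ova}, it starts from a Lie algebra with an ad-invariant inner product.

\begin{example}\label{ex:nonab}
Let $\q$ be a nilpotent Lie algebra with bracket $\{\cdot,\cdot\}$ and an ad-invariant inner product $(\cdot,\cdot)$. Suppose that its centre $\cs=(\q')^\perp$ lies in $\q'$. Then $\wg=\q'/\cs$ inherits a nondegenerate inner product. Let $\n=\q\oplus\wg$ be the orthogonal sum. Let $\pi:\n\to\q/\cs$ be the natural projection on $\q$ and the inclusion on $\wg$, and put
\[
  [T,T']=\{\pi T,\pi T'\}\in\wg.
\]
This is a Lie bracket with $\n'=\wg$, and $\n^j=(\q/\cs)^j$ for $j\ge2$. The adjoint action of $\q/\cs$ on the two summands is by skew-symmetric derivations of $\n$. For $T=Y+X$ and $T'=Y'+X'$, with $Y,Y'\in\q$ and $X,X'\in\wg$, we have
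\[
  \<[T,T'],T\>=(\{X,Y\},Y')+(\{X,Y\},X').
\]
Thus \eqref{eq:go0} holds when $A$ is the action of $X-\pi Y$.

We now choose $\q$. Write an odd $s\ge7$ as $s=6j+2\delta+7$ with $j\ge0$ and $\delta\in\{0,1,2\}$. Put $m=4j+2\delta+5$ and
\[
  P=\prod_{a<b}(t_a-t_b)^{2j+1}\cdot\Big(\sum_{a<b}(t_a-t_b)^2\Big)^{\delta}\cdot\prod_{a}(3t_a-t_1-t_2-t_3),
\]
where $a,b\in\{1,2,3\}$. The polynomial $P$ is alternating and homogeneous of degree $s-1$. It has degree exactly $m$ in each variable, and $(\partial_1+\partial_2+\partial_3)P=0$. On $U=\Span(y_0,\dots,y_m)$ define
\[
  Dy_a=y_{a+1}\quad(y_{m+1}=0),\qquad\Omega(y_a,y_b,y_c)=(\partial_1^a\partial_2^b\partial_3^cP)(0).
\]
Then $\Omega$ is a $D$-invariant $3$-form. Its kernel is $D$-invariant and does not contain $y_m$, and hence is zero.

Equip $U\oplus U^*$ with the natural pairing and with the bracket $\{u,u'\}_0=\Omega(u,u',\cdot)$, the subspace $U^*$ being central. The pairing is ad-invariant, and $\hat D=D\oplus(-D^*)$ is a skew-symmetric derivation. Let $\q=\br x\oplus(U\oplus U^*)\oplus\br z$ be the corresponding double extension of Medina and Revoy \cite{MR}. Thus $x,z$ are null and orthogonal to $U\oplus U^*$, $(x,z)=1$, the vector $z$ is central, and
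\[
  \{x,v\}=\hat Dv,\qquad\{v,v'\}=\{v,v'\}_0+(\hat Dv,v')z\qquad(v,v'\in U\oplus U^*).
\]
Let $y^0,\dots,y^m$ be the dual basis of $U^*$. The algebra $\q$ is graded by
\[
  \deg x=1,\qquad\deg y_a=a+1,\qquad\deg y^a=s+1-a,\qquad\deg z=s+1.
\]
As $\Omega$ has zero kernel, $\{U,U\}=U^*$. So $\q'$ is spanned by all the basis vectors other than $x$ and $y_0$, and $\q$ is generated in degree $1$. The centre $\cs=\Span(z,y^0)$ is the component of degree $s+1$, and $\q/\cs$ has step $s$.

The signatures of $\q$ and $\wg$ are $(m+2,m+2)$ and $(m,m)$. Therefore $\n$ has step $s$, nondegenerate derived algebra, and index
\[
  q=2m+2=8j+4\delta+12\le\tfrac43(s+4).
\]
For $s=7$ this gives $q=12<2s-1$.
\hfill$\diamondsuit$
\end{example}

\section{Proof of Theorem 2: A degenerate derived algebra forces a double extension}
\label{s:double}

In this section all orthogonal complements are taken in $\n$, and $\vg=(\n')^\perp$ as before.

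Let $\eg\subset\n'\cap\vg$ be an invariant subspace of dimension $d\ge1$ such that $[\eg,\eg^\perp]=0$. Then $\eg\subset\n'\subset\eg^\perp$, so $\eg^\perp$ is an ideal of $\n$ and $\eg$ is central in $\eg^\perp$. The quotient $\m_0=\eg^\perp/\eg$ is a nilpotent Lie algebra with an inner product of signature $(n-q-d,q-d)$. In the terminology of \cite[Section~3]{CNWZ}, $\n$ is a \emph{$2d$-dimensional double extension} of $\m_0$.

As shown in \cite[Lemma~6]{CNWZ}, the $GO$ property passes to $\m_0$. Indeed, $\h$ acts on $\m_0$ by skew-symmetric derivations, and equation~\eqref{eq:go} with $T,T'\in\eg^\perp$ descends to the same equation for $\m_0$.

It remains to find $\eg$, and the next proposition does this. In \cite[Section~3]{CNWZ} a key step is that $\h$ annihilates a certain bracket $[f,e]$, where $e$ spans an invariant null line. For an $\eg$ of arbitrary dimension, the role of that fact is taken by the semisimplicity of $\eg\otimes\eg^*$.

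\begin{proposition}\label{p:deg}
Suppose that $\n'\cap\vg\ne0$. Let $k\ge2$ be the largest integer with $\n^k\cap\vg\ne0$, and let $\eg$ be any irreducible invariant subspace of $\n^k\cap\vg$. Then $[\n,\eg]\subset\z$ and $[\eg,\eg^\perp]=0$.
\end{proposition}
\begin{proof}
Put $I=\n^{k+1}$. Then $[\n,\eg]\subset I$, and $I\cap\vg=0$ by the choice of $k$. In particular $I\cap\eg=0$, and Lemma~\ref{l:ideal} applies to $I$. Let
\[
  P=I^\perp,\qquad P_0=I^\perp\cap\eg^\perp.
\]
By Lemma~\ref{l:ideal}\eqref{it:gen} we have $P+\n'=\n$. As $\n'\subset\eg^\perp$, this implies
\begin{equation}\label{eq:eperp}
  \eg^\perp=P_0+\n'.
\end{equation}

Take $e\in\eg$, $Y\in P_0$ and $T\in\eg^\perp$. Since $[e,T]\in I$, Lemma~\ref{l:skew} with $W=\eg$ gives
\[
  \<[e,Y],T\>=-\<[e,T],Y\>=0.
\]
Hence $[e,Y]\in\eg\cap I=0$, that is,
\begin{equation}\label{eq:eP0}
  [\eg,P_0]=0.
\end{equation}

By \eqref{eq:eP0}, the bracket induces a homomorphism of $\h$-modules $\eg\otimes(P/P_0)\to I$ with image $[\eg,P]$. The inner product embeds $P/P_0$ in the irreducible module $\eg^*$. So $[\eg,P]$ is a semisimple invariant subspace of $I$, and $[\eg,P]\subset\z$ by Lemma~\ref{l:ideal}\eqref{it:ss}.

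The set $\{T\in\n:[T,\eg]\subset\z\}$ is a subalgebra, and it contains the generating subspace $P$. Hence $[\n,\eg]\subset\z$. The Jacobi identity then gives $[\n',\eg]=0$. Together with \eqref{eq:eperp} and \eqref{eq:eP0}, this yields $[\eg,\eg^\perp]=0$.
\end{proof}

Theorem~\ref{th:deg} follows from Proposition~\ref{p:deg} and the discussion preceding it.

\end{document}
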